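\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem,mathtools,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\Cc}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\Nn}{\mathcal N}
\allowdisplaybreaks

\title[Capillary waves joining unduloids to laminar jets]{Axisymmetric capillary water waves joining static unduloids to laminar jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Otsetova, Wahlén and Weber showed that a global continuum of steady axisymmetric capillary waves issues from a static unduloid, and left open where it goes. We prove that every unduloid is joined to a laminar jet by a compact continuum of monotone waves with the same Bernoulli constant and crest radius. This holds for irrotational flow, for Beltrami flow below an explicit swirl threshold, and for all sufficiently weak vorticity and swirl. The key is a maximum principle which, in the irrotational case, shows that the equipotential surfaces stay convex. For general vorticity and swirl we obtain a continuum whose surfaces can neither steepen indefinitely nor approach the axis. We also study the original continuum of fixed period for irrotational flow. It never approaches the axis, it closes up through a uniform jet if the shape parameter of the unduloid is at most $0.93$, and its slopes blow up if that parameter is close to $1$.
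\end{abstract}
\maketitle

\section{Introduction}
This paper concerns steady periodic waves on an axisymmetric liquid jet held together by surface tension. Such waves bifurcate from laminar jets \cite{EWW}, and irrotational ones were computed by Vanden-Broeck, Miloh and Spivack \cite{VMS} and by Osborne and Forbes \cite{OF}. In \cite{VMS} it was observed that a family of waves starting at a uniform jet may end at a configuration in which the fluid is at rest. The surface then has constant mean curvature and is one of Delaunay's \emph{unduloids} \cite{Del}. Our aim is to prove that such connections exist, and that every unduloid is the end of one.

In cylindrical coordinates let $\Omega=\{0<r<\eta(z)\}$ be the meridian section of the fluid. The Stokes stream function $\Psi$ satisfies (see \cite{EWW})
\begin{subequations}\label{eq:main}
\begin{align}
\Delta^*\Psi\coloneqq\Psi_{rr}-\tfrac1r\Psi_r+\Psi_{zz}&=-f(r,\Psi)&&\text{in }\Omega,\\
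\tfrac12|\bm u|^2-\sigma\kappa[\eta]=Q,\qquad\Psi&=m&&\text{on }r=\eta(z),\label{eq:surface}\\
\Psi&=0&&\text{on }r=0,
\end{align}
\end{subequations}
where $Q$, $m$ and $\sigma>0$ are constants and
\begin{gather*}
f(r,\Psi)=r^2\gamma(\Psi)+(FF')(\Psi),\qquad
\kappa[\eta]=\frac{\eta_{zz}}{(1+\eta_z^2)^{3/2}}-\frac1{\eta\sqrt{1+\eta_z^2}},\\
|\bm u|^2=q^2+\frac{F(\Psi)^2}{r^2},\qquad q=\frac{|\nabla\Psi|}r.
\end{gather*}
The flow is irrotational and free of swirl if $\gamma=F=0$, and it is a Beltrami flow if $\gamma=0$. We look for solutions that are even and $2L$-periodic in $z$, and call a solution \emph{laminar} if it does not depend on $z$. Rescaling $\Psi$, we take $\sigma=1$; this does not change the ranges of $\gamma'$ and $(FF')'$. Throughout we assume
\begin{equation}\label{ass:reg}
\gamma\in C^{1,1}_{\rm loc}(\R),\quad F\in C^{2,1}_{\rm loc}(\R),\quad\|\gamma'\|_\infty+\|(FF')'\|_\infty<\infty,\quad\gamma(0)=F(0)=0.
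\end{equation}

The closest earlier result is due to Otsetova, Wahlén and Weber \cite[Theorem 4.1]{OWW}. They fix an unduloid, with trough radius $a_0$, crest radius $c$ and shape parameter $k=(1-a_0^2/c^2)^{1/2}$, and suppose that
\begin{equation}\label{ass:spec}
\text{$0$ is not a Dirichlet eigenvalue of }\Delta^*+r^2\gamma'(0)+F'(0)^2\text{ inside the unduloid}
\end{equation}
(among even periodic functions). Keeping $Q$ and $L$ fixed, they show that a curve of solutions passes through the unduloid, and that the connected component $\Cc_0$ containing this curve
\begin{enumerate}[label=(\roman*)]
\item splits at the unduloid into two unbounded halves, or
\item stays connected when the unduloid is removed, or
\item contains surfaces arbitrarily close to the axis.
\end{enumerate}
They point out that the nodal analysis needed to go further does not seem to be available in the presence of surface tension. In particular, their theorem does not say whether a laminar jet is ever reached. Recent work on the dynamics near a cylinder \cite{SY} and on rigidly rotating jets \cite{AMW} addresses different questions.

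We provide such a nodal analysis. It works best if the crest radius is fixed instead of the period. Loosely speaking, Theorems \ref{thm:main} and \ref{thm:fixed} say the following.
\begin{itemize}
\item Under the hypotheses of \cite{OWW}, the surfaces on the continuum of fixed crest radius obey explicit bounds on their radius and slope. Only $\Psi$ or the period can be unbounded.
\item For irrotational flow, for Beltrami flow with $(FF')'<\pi^2/(4c^2)$, and for all weak vorticity and swirl, no alternatives remain: every unduloid is joined to a laminar jet by a compact continuum of monotone waves.
\item For irrotational flow and fixed period, (iii) never occurs, (ii) occurs for $k\le0.93$ through a uniform jet, and (i) occurs for $k$ near $1$ with unbounded slopes. In the last case no laminar jet is reached, so the change of normalisation cannot be avoided within the class of graphs.
\end{itemize}
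We do not decide between (i) and (ii) for the remaining values of $k$, and for strong vorticity we do not claim that a laminar jet is reached.

The quantity that obeys a maximum principle is the derivative of the flow angle across the streamlines. For irrotational flow it is a principal curvature of the equipotential surfaces, and the interior inequality it satisfies is of the kind found in constant rank theorems \cite{CF,Kor}. The new point is that the capillary boundary condition has the matching sign whenever $Q\max\eta<2$. We were also guided by planar capillary waves, where the boundary condition can be written in terms of the logarithm of the speed alone \cite{OS}.

The paper is organised as follows. In Section \ref{sec:und} we use unduloids as barriers for arbitrary solutions. Section \ref{sec:ref} contains the functional-analytic formulation and a regularity estimate that is uniform in the period. The main result is stated and proved in Section \ref{sec:global}, and Section \ref{sec:fixed} treats the continuum of fixed period.

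\section{Unduloids as barriers}\label{sec:und}
On the surface write $\eta_z=\tan\theta$ with $|\theta|<\pi/2$, let $s$ be arc length, and set
\[A=\theta_s=(\sin\theta)_z,\qquad C=\frac{\cos\theta}r,\qquad\Phi=r\cos\theta-\frac Q2r^2.\]
Then $\kappa=A-C$, so Bernoulli's condition gives
\begin{equation}\label{eq:bern}
A=C-Q+\tfrac12|\bm u|^2,\qquad\Phi_z=-\tfrac12|\bm u|^2\eta\eta_z.
\end{equation}
For a fluid at rest, $\Phi$ is Delaunay's first integral, and the periodic graphs are the cylinder $\eta=1/Q$ and the unduloids. An unduloid is traced by a focus of a rolling ellipse with semi-major axis $1/Q$ and eccentricity $e\in(0,1)$; see \cite{Del} and \cite[Section 2]{OWW}. Its radii, shape parameter and half-period are
\begin{equation}\label{eq:und}
c=\frac{1+e}Q,\qquad a_0=\frac{1-e}Q,\qquad k=\frac{2\sqrt e}{1+e},\qquad L_0=\frac{2E(e)}Q,
\end{equation}
where $E(e)=\int_0^{\pi/2}(1-e^2\sin^2t)^{1/2}dt$ decreases strictly from $\pi/2$ to $1$. So unduloids correspond exactly to the pairs $(Q,c)$ with $1<Qc<2$. We denote by $\bar\eta$ the profile with its crest at $z=0$.

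The following lemma holds for all $\gamma$ and $F$ and needs no monotonicity.
\begin{lemma}\label{lma:barrier}
Let $1<Qc<2$ and let $e$, $a_0$ be as in \eqref{eq:und}. Every periodic solution with $\max\eta\le c$ satisfies
\[\eta\ge a_0,\qquad|\sin\theta|\le e,\qquad C\ge\frac1c,\qquad A+C\ge\frac2c-Q>0.\]
At each surface point, the tangent ball centred on the axis has radius at most $c$ and is contained in the fluid.
\end{lemma}
\begin{proof}
Put $\Phi_c=c-Qc^2/2>0$. At a critical point with $\eta_{zz}\le0$, \eqref{eq:bern} gives $\eta\ge1/Q$. Since $r-Qr^2/2$ decreases for $r\ge1/Q$, we have $\Phi\ge\Phi_c$ there. From a point with $\eta_z\ne0$, move uphill to the first critical point. It has $\eta_{zz}\le0$, and $\Phi$ does not increase on the way. Every other point is a limit of such points or has $\eta_z=\eta_{zz}=0$. Hence $\Phi\ge\Phi_c$ everywhere, that is,
\[\cos\theta\ge\frac{\Phi_c}r+\frac{Qr}2=1-\frac{Q(r-a_0)(c-r)}{2r}.\]
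This yields $r\ge a_0$, $\cos^2\theta\ge2Q\Phi_c=1-e^2$ and $C\ge\Phi_c/c^2+Q/2=1/c$. The bound for $A+C$ follows from \eqref{eq:bern}. The tangent ball has radius $1/C$. It lies in the fluid because $\eta^2+(z-z_*)^2$ is convex for every $z_*$: its second derivative is $2(1+A/C)/\cos^2\theta$.
\end{proof}

\section{Reformulation and a priori estimates}\label{sec:ref}
\subsection{Functional-analytic setup}
We adapt the formulation of \cite{EWW,OWW} to a variable period. Following Ni \cite{Ni}, we regard $\psi=\Psi/r^2$ as a function of $(x,z)\in\R^4\times\R$ with $r=|x|$. Writing $\Delta_d=\partial_r^2+\frac{d-2}r\partial_r+\partial_z^2$, we have
\begin{equation}\label{eq:5D}
\Delta_5\psi=-r^{-2}f(r,r^2\psi),\qquad\psi=m/\eta^2\text{ on the surface}.
\end{equation}
Fix $0<\alpha<1$. By a solution we mean one with $\eta$ and $\psi$ of class $C^{2,\alpha}$. We put
\[\eta(z)=h(\pi z/L),\qquad\psi(x,z)=m/\eta^2+\phi(x/\eta,\pi z/L).\]
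The unknown is $y=(h,\phi,L)\in\X=C^{2,\alpha}\times C^1\times\R$. Here $h$ and $\phi$ are even and $2\pi$-periodic in their last variable, and $\phi$ is radial in its first variable, which ranges over the closed unit ball.

Given $m$ and $y$ with $h>0$ and $L>0$, let $\hat\psi$ solve the linear Dirichlet problem obtained by freezing the right-hand side of \eqref{eq:5D}, and let $\hat\phi$ correspond to $\hat\psi$. Let
\[N=\frac{1+\eta_z^2}\eta+(1+\eta_z^2)^{3/2}\bigl(\tfrac12|\hat{\bm u}|^2-Q\bigr),\]
with $\hat{\bm u}$ computed from $\hat\psi$, and view $N$ as a function of $\pi z/L$. Then \eqref{eq:main} together with $\max\eta=c$ is equivalent to
\begin{equation}\label{eq:fix}
y=\M(m,y)\coloneqq\Bigl((1-\partial^2)^{-1}\bigl(h-(L/\pi)^2N\bigr),\ \hat\phi,\ L+c-\max h\Bigr).
\end{equation}
The map $\M$ is continuous, and its first two components are $C^1$ by \eqref{ass:reg}. They gain a derivative by Schauder theory, so $\M$ is compact on bounded sets on which $h$ and $L$ stay away from $0$. For the problem of fixed period we drop the last component and the unknown $L$.

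\subsection{Continuation}
We use the global implicit function theorem \cite[Section II.6]{Kie} in the following form. Its proof applies the degree only near a compact set of solutions, so the map need only be defined on an open set.
\begin{lemma}\label{lma:gift}
Let $\U\subset\R\times\X$ be open and $\M\colon\U\to\X$ continuous and locally compact. Suppose that $p_0=(0,y_0)$ solves $y=\M(m,y)$, that $\M$ is $C^1$ near $p_0$, and that $I-\M_y(p_0)$ is invertible. Then the solutions near $p_0$ form a $C^1$ curve parametrised by $m$. If $\Cc$ is the component of $p_0$ in the solution set, then either $\Cc\setminus\{p_0\}$ is connected, or it has two components $\Cc^\pm$, containing the local half-curves $\pm m>0$, and neither lies in a compact subset of $\U$.
\end{lemma}

\subsection{Estimates that are uniform in the period}
\begin{lemma}\label{lma:reg}
For every $M$ there is $M'$, depending also on $Q,\gamma,F$ but not on $L$, with the following property. If a solution satisfies $1/M\le\eta\le M$, $|\eta_z|\le M$ and $|\Psi|\le M$, then $\|\eta\|_{C^{2,\alpha}}+\|\psi\|_{C^{2,\alpha}}\le M'$. If in addition $\eta$ is not constant, then $L\ge1/M'$.
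\end{lemma}
\begin{proof}
Take polar coordinates $(\varrho,\vartheta)$ at a surface point, with $\vartheta=0$ pointing towards the axis. The fluid lies in the sector $|\vartheta|\le\vartheta_0=\pi/2+\arctan M<\pi$. Choose $\frac12<\mu<\mu'<\pi/(2\vartheta_0)$. In this sector
\[\Delta^*(\varrho^\mu\cos\mu'\vartheta)=(\mu^2-\mu'^2)\varrho^{\mu-2}\cos\mu'\vartheta+O(\varrho^{\mu-1})\le-1\]
for $\varrho\le\varrho_0(M)$. Since $f$ is bounded, comparison gives $|\Psi-m|\lesssim\varrho^\mu$. At the scale $\ell=\min(\varrho_0,1/\|\eta_{zz}\|_\infty)$ the surface is uniformly $C^{1,1}$, so the boundary gradient estimate gives $|\nabla\Psi|\lesssim\ell^{\mu-1}$ on it. By \eqref{eq:surface}, $\|\eta_{zz}\|_\infty\lesssim1+\ell^{2\mu-2}$. As $2-2\mu<1$, this bounds $\eta_{zz}$.

Next, $\Delta_5\psi+p\psi=0$ with $|p|\le\beta^2$ for some fixed $\beta$. On a thin cylinder about the axis, $\cos\beta r$ is a positive supersolution, so $\psi$ is bounded. The $C^{1,\alpha}$ estimate for $\psi$, then \eqref{eq:surface}, and then the Schauder estimate \cite{GT} prove the first claim. All these estimates are local, hence independent of $L$.

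The function $\psi_z$ solves $\Delta_5\psi_z+f_\Psi\psi_z=0$, vanishes at $z=0$ and $z=L$, and equals $-\eta_z\Psi_r/\eta^2$ on the surface. For small $L$, the maximum principle in narrow domains gives $\|\psi_z\|_\infty\lesssim\|\eta_z\|_\infty$. Hence $\|\psi_z\|_{C^{1,\alpha}}\lesssim\|\eta_z\|_{C^{1,\alpha}}$. Differentiating \eqref{eq:surface}, we find
\[\|\eta_{zzz}\|_\infty\lesssim\|\eta_z\|_{C^{1,\alpha}}\lesssim L^{1-\alpha}\|\eta_{zzz}\|_\infty,\]
which forces $\eta$ to be constant if $L$ is small.
\end{proof}

\section{The global continuum of solutions}\label{sec:global}
Fix an unduloid, that is, a pair $(Q,c)$ with $1<Qc<2$. Let $\Sigma$ be the set of solutions with Bernoulli constant $Q$ and $\max\eta=c$, where $m\in\R$ and $L>0$ are arbitrary. Let $p_0\in\Sigma$ be the static solution $\eta=\bar\eta$, $\Psi=0$, $L=L_0$.

\begin{theorem}\label{thm:main}
Assume \eqref{ass:reg}. Every element of $\Sigma$ satisfies
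\begin{equation}\label{eq:bounds}
a_0\le\eta\le c,\qquad|\eta_z|\le e/\sqrt{1-e^2}.
\end{equation}
Moreover, the following holds.
\begin{enumerate}[label=(\alph*)]
\item Assume \eqref{ass:spec}. Near $p_0$, the set $\Sigma$ is a $C^1$ curve parametrised by $m$. If $\Cc$ is the component of $p_0$ in $\Sigma$, then either $\Cc\setminus\{p_0\}$ is connected, or it has two components and $L+\|\Psi\|_\infty$ is unbounded on each.
\item There is $\varepsilon=\varepsilon(Q,c)>0$ with the following property. Let $\gamma$ and $F$ be smooth and satisfy one of
\begin{align}
&\gamma\equiv0\quad\text{and}\quad\sup(FF')'<\frac{\pi^2}{4c^2},\tag{H1}\label{H1}\\
&\|\gamma'\|_\infty+\|(FF')'\|_\infty\le\varepsilon.\tag{H2}\label{H2}
\end{align}
Then \eqref{ass:spec} holds, and there is a compact connected set $\K\subset\Sigma$ that contains both $p_0$ and a laminar flow of radius $c$. Every element of $\K\setminus\{p_0\}$ has $m>0$ and no stagnation points. If it is not laminar, then $\eta_z>0$ on $(-L,0)$, and $q$ decreases strictly along each streamline between $z=-L$ and $z=0$.
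\end{enumerate}
\end{theorem}

By connectedness, every number in $[a_0,c]$ is the trough radius of an element of $\K$, and by \eqref{eq:bounds} no other value is possible in $\Sigma$. For irrotational flow the laminar end is the uniform jet whose speed $U$ is given by $U^2/2+1/c=Q$, so its Weber number $\mathrm{We}=U^2c$ equals $2e$. Thus every uniform jet with $0<\mathrm{We}<2$ is joined to the unduloid with
\[\frac{a_0}c=\frac{2-\mathrm{We}}{2+\mathrm{We}},\]
and all unduloids arise in this way.

The bounds \eqref{eq:bounds} are contained in Lemma \ref{lma:barrier}. Let us first prove part (a).

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
Near $p_0$ we have $\max h=h(0)$, so $\M$ is $C^1$ there. It suffices to show that $I-\M_y(p_0)$ is injective. Let $(\dot h,\dot\phi,\dot L)$ lie in its kernel. Since $\hat\phi=0$ whenever $m=0$ and $\phi=0$, the second equation involves only $\dot\phi$, and \eqref{ass:spec} gives $\dot\phi=0$. As $|\hat{\bm u}|^2$ is quadratic, the first equation says that
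\[v(z)=\dot h(\pi z/L_0)-(\dot L/L_0)\,z\bar\eta_z(z)\]
solves the linearisation of the ordinary differential equation $\kappa[\eta]=-Q$ at $\bar\eta$. The third equation gives $v(0)=0$, and $v$ is even, so $v\equiv0$. Then $0=v_z(L_0)=-\dot L\bar\eta_{zz}(L_0)$, whence $\dot L=0$ and $\dot h=0$.

We apply Lemma \ref{lma:gift} with $\U=\{h>0,\ L>0\}$. A solution with constant $\eta$ is laminar by unique continuation, because $\Psi_z$ has zero Cauchy data on the surface. It is therefore a solution for every $L$. So if $L+\|\Psi\|_\infty$ were bounded on one of $\Cc^\pm$, that set would contain no constant profile. By \eqref{eq:bounds} and Lemma \ref{lma:reg} it would then lie in a compact subset of $\U$, which is impossible.
\end{proof}

\subsection{Absence of stagnation}
From now on we assume the hypotheses of (b), and consider solutions with $m\ge0$ and $\max\eta\le c$. Choose $\beta,\delta>0$ with $f_\Psi\le\beta^2$ for $r\le c$ and $\beta c+\delta<\pi/2$. In case \eqref{H2} we take $\beta c=\pi/4$ and $\delta=\pi/8$, which is allowed for small $\varepsilon$. The positive function $\cos\beta r$ is a supersolution of $\Delta_d+p$ for $d\in\{3,5\}$ and $p\le\beta^2$, so these operators obey the maximum principle. In particular \eqref{ass:spec} holds, and $m=0$ implies $\Psi=0$.

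Put $f_m(r,\chi)=f(r,m\chi)/m$ and $\gamma_m(\chi)=\gamma(m\chi)/m$, extended smoothly to $m=0$. We normalise the stream function by letting $\chi$ be the unique solution of
\[\Delta^*\chi=-f_m(r,\chi),\qquad\chi=1\text{ on the surface},\qquad\chi=O(r^2).\]
For $m>0$ this is $\Psi/m$, and for $m=0$ the problem is linear. By Schauder estimates and uniqueness, $h$ and the flattened function $\chi/r^2$ are smooth and depend continuously, in every $C^j$ norm, on the solution. Set $w=\chi_r/r$ and $w_1=\beta\cot(\beta c+\delta)/c$.

\begin{lemma}\label{lma:w}
We have $0\le\chi\le1$, $\chi\lesssim r^2$, $m\le\sqrt{2Q}/w_1$, and $w>0$ in $\overline\Omega$. In case \eqref{H2} with $\varepsilon$ small, $w\ge w_1/2$. The constants depend only on $Q$, $c$, $\beta$.
\end{lemma}
\begin{proof}
The maximum principle gives $0\le\chi/r^2\le\cos\beta r/(a_0^2\cos\beta c)$, and hence $\Delta^*\chi+\beta^2\chi\ge0$. Consider one of the tangent balls of Lemma \ref{lma:barrier}, of radius $R\le c$, and let $\varrho$ be the distance to its centre. Since $\Delta^*g(\varrho)=g''(\varrho)$, the positive function $\sin(\beta\varrho+\delta)$ is annihilated by $\Delta^*+\beta^2$. The quotient of $\chi$ by it vanishes on the axis and so attains its maximum on the sphere. Thus
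\[\chi\le\frac{\sin(\beta\varrho+\delta)}{\sin(\beta R+\delta)}\max_{\overline\Omega}\chi\quad\text{in the ball.}\]
Every interior point of the fluid is interior to the ball that touches the surface at the same $z$. Therefore $\max\chi=1$, and at the point of tangency $|\nabla\chi|\ge\beta\cot(\beta R+\delta)$. So $w=C|\nabla\chi|\ge w_1$ on the surface. At a maximum of $\eta$, \eqref{eq:bern} gives $m^2w^2=q^2\le2Q$.

Finally, $\Delta_3w+f_\Psi w=-2\gamma_m(\chi)$. In case \eqref{H1} the strong maximum principle gives $w>0$. In case \eqref{H2} we have $(\Delta_3+f_\Psi)(w-w_1)=O(\varepsilon)$, and comparison with a multiple of $2c^2-r^2$ gives $w\ge w_1-O(\varepsilon)$.
\end{proof}

\subsection{Nodal analysis}
By Lemma \ref{lma:w} we can extend $\theta$ into the fluid by
\[\nabla\chi=\mathrm e^\tau\bm n,\qquad\bm n=\cos\theta\,\bm e_r-\sin\theta\,\bm e_z,\qquad\bm t=\sin\theta\,\bm e_r+\cos\theta\,\bm e_z.\]
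Subscripts $s$ and $n$ denote derivatives along $\bm t$ and $\bm n$, so that $g_{sn}=\partial_n\partial_sg$. We set
\[A=\theta_s,\quad B=\theta_n,\quad S=\frac{\sin\theta}r,\quad C=\frac{\cos\theta}r,\quad\Gamma=r^2\gamma_m\mathrm e^{-\tau},\quad\Lambda=-f_m\mathrm e^{-\tau}.\]
For irrotational flow, $B$ and $S$ are the principal curvatures of the equipotential surfaces. The following computation is the heart of the paper.

\begin{lemma}\label{lma:id}
Let $\nu\in[0,1)$, $Z=B-\nu S$ and $W=\Gamma-\nu\Lambda$. Write $\equiv$ for equality up to a linear combination of $Z$ and $\nabla Z$ whose coefficients are locally bounded in $\overline\Omega\cap\{r>0\}$. Then $Z_{rr}+Z_{zz}\equiv SJ$, where
\begin{equation}\label{eq:J}
J=-2\bigl(A+(1-\nu)C\bigr)^2-\frac{4\nu(1-\nu)}{r^2}+2W_n-2(3A+C)W.
\end{equation}
On the surface,
\begin{align}
A_s&=-S(A+C+|\bm u|^2)-q^2B,\label{eq:As}\\
Z_n&=SG+\bigl(q^2-(1+\nu)C-2\Lambda\bigr)Z,\label{eq:Zn}
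\end{align}
where $G=(4-\nu^2)C-2Q+2|\bm u|^2+\nu q^2+2W$.
\end{lemma}
\begin{proof}
For any function $g$ we have
\begin{equation}\label{eq:comm}
g_{sn}-g_{ns}=Ag_s+Bg_n.
\end{equation}
Direct differentiation gives
\[S_s=AC-S^2,\quad S_n=C(B-S),\quad C_s=-S(A+C),\quad C_n=-SB-C^2.\]
Taking $g=\chi$ in \eqref{eq:comm} yields $\tau_s=-B$, and the equation for $\chi$ reads $\tau_n=A+C+\Lambda$. Also $\Lambda_s=B\Lambda-2S\Gamma$. Taking $g=\theta$ and $g=\tau$ in \eqref{eq:comm}, we obtain
\[A_n-B_s=A^2+B^2,\qquad A_s+B_n=S(A+C+2\Gamma)-B(C+2\Lambda).\]
In terms of $Z$, these identities are
\begin{equation}\label{eq:sys}
A_n=Z_s+X+Z(Z+2\nu S),\qquad A_s=-Z_n+SY-\bigl((1+\nu)C+2\Lambda\bigr)Z,
\end{equation}
with $X=A^2+\nu AC-\nu(1-\nu)S^2$ and $Y=A+(1-\nu^2)C+2W$. Now take $g=A$ in \eqref{eq:comm}. This gives
\[Z_{rr}+Z_{zz}\equiv Z_{ss}+Z_{nn}\equiv(SY)_n-X_s-S(AY+\nu X),\]
where
\begin{align*}
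(SY)_n&\equiv S\bigl[(\nu-1)CY+X-(1-\nu^2)(\nu S^2+C^2)+2W_n\bigr],\\
X_s&\equiv S\bigl[(2A+\nu C)Y-\nu A(A+C)-2\nu(1-\nu)(AC-S^2)\bigr].
\end{align*}
The terms without $W$ add up to $S$ times
\[-2A^2-4(1-\nu)AC-2(1-\nu^2)C^2-4\nu(1-\nu)S^2,\]
and $S^2+C^2=r^{-2}$ gives \eqref{eq:J}.

On the surface, $|\bm u|^2=(m^2\mathrm e^{2\tau}+F(m)^2)/r^2$. Differentiating \eqref{eq:bern} along it gives \eqref{eq:As}. Inserting \eqref{eq:As} and \eqref{eq:bern} into the second equation of \eqref{eq:sys} gives \eqref{eq:Zn}.
\end{proof}

We now choose $\nu$ so that
\begin{equation}\label{eq:signs}
J\le0\text{ in }\Omega,\qquad G>0\text{ on the surface}.
\end{equation}
In case \eqref{H1} take $\nu=0$. Then $W=0$, and $G\ge4/c-2Q>0$ by Lemma \ref{lma:barrier}. In case \eqref{H2} fix $\nu\in(0,1)$ with $\nu^2<4-2Qc$. Lemma \ref{lma:w} gives $|\Gamma|+|\Lambda|\lesssim\varepsilon r$, and
\[W_n=-(A+C+\Lambda)W+(1+\nu)(2C\Gamma+r^2\gamma')+\nu(FF')'.\]
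Hence the last two terms of \eqref{eq:J} are $O(\varepsilon)\bigl(1+|A+(1-\nu)C|\bigr)$. For $\varepsilon$ small, depending only on $Q$ and $c$, they are absorbed by the first two terms, and $G>0$ as well. This fixes $\varepsilon$.

Let $D=\{0\le r<\eta(z),\ -L<z<0\}$ and $\varpi=-\sin(\pi z/L)$. With $V=-\chi_z/r^2$ we have
\[\tan\theta=\frac{rV}w,\qquad S=\frac V{\sqrt{w^2+r^2V^2}}.\]
So $S$ and $B$ are smooth up to the axis, where $B=S$, and they are odd about $z=0$ and $z=-L$. In flattened coordinates we see that $S/\varpi$ and $Z/\varpi$ extend smoothly to $\overline D$ and depend continuously on the solution. We call a solution \emph{nodal} if
\[S/\varpi>0\quad\text{and}\quad Z/\varpi>0\quad\text{on }\overline D.\]
This is an open condition. The next lemma shows that it is also closed among solutions with non-constant $\eta$.

\begin{lemma}\label{lma:closed}
Let $\nu\in[0,1)$ satisfy \eqref{eq:signs}. If $\eta$ is not constant and $S\ge0$, $Z\ge0$ in $D$, then the solution is nodal.
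\end{lemma}
\begin{proof}
We have $B\ge0$, so \eqref{eq:As} gives
\[(r\theta_s)_s=-rS(C+|\bm u|^2)-rq^2B\le0\]
on the surface for $-L\le z\le0$. There $\theta$ is non-negative, not identically zero, and zero at both ends. Hence $\theta_s>0$ at $z=-L$, $\theta_s<0$ at $z=0$, and $\theta>0$ in between. So $S/\varpi>0$ on the closed surface arc. Since $V\ge0$ solves $\Delta_5V+f_\Psi V=0$, the strong maximum principle and Hopf's lemma give $S/\varpi>0$ on the rest of $\overline D$.

On the axis $Z=(1-\nu)S$, so $Z/\varpi>0$ near it. Away from the axis, $Z\ge0$ is a supersolution of a linear elliptic equation, by Lemma \ref{lma:id} and $SJ\le0$. The strong maximum principle and Hopf's lemma give $Z/\varpi>0$ wherever $r<\eta$. Suppose that $Z/\varpi$ vanishes at a point of the closed surface arc. Then $(Z/\varpi)_n\le0$ at that point. But $\varpi_n/\varpi=-\varpi_z\sin\theta/\varpi$ is bounded, so dividing \eqref{eq:Zn} by $\varpi$ gives $(Z/\varpi)_n=GS/\varpi>0$ there. This is a contradiction.
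\end{proof}

\begin{lemma}\label{lma:start}
The static solution $p_0$ is nodal.
\end{lemma}
\begin{proof}
First let $\gamma=F=0$, scale so that $Q=1$, and consider the unduloids of eccentricity $e'\in(0,e]$. As $e'\to0$ we have $L\to\pi$, $\eta_z/e'\to\varpi$ and $w\to2$. The function $V$ is harmonic in $\R^5$ and equals $\eta_zw/\eta$ on the surface. Therefore $V/e'\to2\varpi I_1(r)/(rI_1(1))$ smoothly, where $I_1$ is the modified Bessel function. Consequently
\[\frac S{e'\varpi}\to\frac{I_1(r)}{rI_1(1)},\qquad\frac B{e'\varpi}\to\frac{I_1'(r)}{I_1(1)}.\]
Since $I_1'(r)\ge I_1(r)/r>0$ and $\nu<1$, these unduloids are nodal for small $e'$. By openness and Lemma \ref{lma:closed}, they are nodal for all $e'\le e$. Now keep $e'=e$ and deform the vorticity through $(t\gamma,\sqrt t\,F)$, $0\le t\le1$. This preserves \eqref{H1}, \eqref{H2} and \eqref{eq:signs}, and $\chi$ depends continuously on $t$. The same argument applies.
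\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Let $\U=\{h>0,\ L>0,\ h\text{ not constant}\}$, and let $\Nn$ be the set of nodal elements of $\Sigma$ with $m\ge0$. Then $p_0\in\Nn$. It is the only element with $m=0$, because such an element is an unduloid that increases on $(-L,0)$ up to the radius $c$. By Lemma \ref{lma:closed}, $\Nn\setminus\{p_0\}$ is open and closed in $(\Sigma\cap\U)\setminus\{p_0\}$. It contains the local half-curve $m>0$ but not the half-curve $m<0$. Lemma \ref{lma:gift} therefore gives a connected set $\Cc^+\subset\Nn$, with $p_0$ in its closure, that lies in no compact subset of $\U$.

On $\Nn$, the function $\Psi$ is bounded by Lemma \ref{lma:w}. Moreover, \eqref{eq:As} and Lemma \ref{lma:barrier} give
\[(\sin\theta)_{zz}=\frac{A_s}{\cos\theta}\le-\frac{2-Qc}{c^2}\sin\theta\quad\text{on }(-L,0),\]
where $\sin\theta>0$. By Sturm comparison, $L\le\pi c/\sqrt{2-Qc}$. Lemma \ref{lma:reg} now shows that the closure $\K$ of $\Cc^+$ is a compact connected subset of $\Sigma$. As $\K\not\subset\U$, it contains a solution with $\eta\equiv c$, which is laminar. Such a solution has $m\ne0$ because $c\ne1/Q$. All other elements of $\K$ are nodal. The remaining assertions follow from $w>0$, $S>0$ and $(\log q)_s=-B-S<0$ in $D$.
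\end{proof}

\section{The continuum of fixed period}\label{sec:fixed}
Let us return to the normalisation of \cite{OWW} and take $\gamma=F=0$. We fix $Q$ and $L=L_0$ at the values of an unduloid $p_0$ with shape parameter $k$, and let $\Cc_0$ be the component of $p_0$ among all solutions with these values. Since $\Psi$ is determined by $m$ and $\eta$, this is the continuum of \cite[Theorem 4.1]{OWW}, where the parameter is $m/\langle\eta\rangle^2$ and $\langle\eta\rangle$ is the mean of $\eta$. By \cite[Lemma 4.3]{OWW}, the linearisation of $\kappa$ at $\bar\eta$ has no even $2L$-periodic kernel. So Lemma \ref{lma:gift} applies at $p_0$.

\begin{theorem}\label{thm:fixed}
Let $\gamma=F=0$.
\begin{enumerate}[label=(\alph*)]
\item For every $k\in(0,1)$, the profiles of all solutions with the given $Q$ and $L$ have a common positive lower bound. In particular, alternative (iii) never occurs.
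\item If $k\le0.93$, then $\Cc_0$ has a compact connected subset that contains $p_0$ and a uniform jet, and whose non-laminar elements are nodal. Moreover, $\Cc_0\setminus\{p_0\}$ is connected.
\item There is $k_*<1$ such that for $k>k_*$ the set $\Cc_0$ contains no laminar flow, $\Cc_0\setminus\{p_0\}$ has two components, and $\|\eta_z\|_\infty$ is unbounded on each.
\end{enumerate}
\end{theorem}

\subsection{Loops}
Part (b) rests on a bound for the wavelength. Here \emph{nodal} refers to $\nu=0$.
\begin{lemma}\label{lma:wavelength}
An irrotational nodal solution with $Q\max\eta=3/2$ has $QL<15\pi/16$.
\end{lemma}
\begin{proof}
Scale so that $\max\eta=1$ and $Q=3/2$. The trough radius $a$ lies in $[\frac13,1)$. Let $\nu>0$ be the minimum of the continuous function $B/S$ on $\overline D$. If $\nu<1$, then \eqref{eq:signs} holds for this $\nu$, since $W=0$ and $(4-\nu^2)C>3=2Q$. Lemma \ref{lma:closed} then contradicts minimality. Hence $B\ge S$, which means that $r^2q$ does not increase from trough to crest.

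Use $r\in[a,1]$ as parameter on the surface, and put $H=1-\cos\theta$. By \eqref{eq:bern},
\[rH=\tfrac34(r-\tfrac13)(1-r)-K(r),\qquad K(r)=\tfrac12\int_r^1q^2\varrho\,d\varrho.\]
As a function of $r^{-2}$, $K$ has derivative $r^4q^2/4$ and is therefore convex. It lies below its chord, and $K(a)=\frac34(a-\frac13)(1-a)$. This gives
\[rH\ge\tfrac34(r-a)(1-r)\Bigl[1+(a-\tfrac13)\frac{r+a+ar}{(1+a)r^2}\Bigr].\]
The bracket is smallest at $r=1$. Thus $H\ge\lambda H_a$, where
\[H_a=\frac{(r-a)(1-r)}{(1+a)r},\qquad\lambda=\frac{1+2a+3a^2}2\ge1.\]
Here $H_a$ is the value of $1-\cos\theta$ on the unduloid with radii $a$ and $1$. Now $L=\int_a^1\cot\theta\,dr$, and $\sqrt H\cot\theta=(1-H)/\sqrt{2-H}$ decreases in $H$. Using \eqref{eq:und} and $E(e)\le\frac\pi2(1-e^2/2)^{1/2}$, we obtain
\[L\le\frac{1+a}{\sqrt\lambda}E\Bigl(\frac{1-a}{1+a}\Bigr)\le\frac\pi2\Bigl(\frac{1+6a+a^2}{1+2a+3a^2}\Bigr)^{1/2}<\frac{5\pi}8.\]
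The last step is the inequality $59a^2-46a+9>0$, whose discriminant is $-8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(b)]
If $k\le0.93$, then $e^2\le0.214$. Since $\sqrt{1-x}\ge1-x/2-x^2/2$ on $[0,1]$, we get
\[QL=2E(e)\ge\pi\bigl(1-e^2/4-3e^4/16\bigr)>15\pi/16.\]
Argue as in the proof of Theorem \ref{thm:main}(b), now with $\U=\{0<h<2/Q,\ h\text{ not constant}\}$. Because $E$ is strictly monotone, $p_0$ is again the only static nodal solution. We obtain a connected set $\Cc^+$ of nodal solutions with $m>0$ that lies in no compact subset of $\U$. At $p_0$ we have $Q\max\eta=1+e<3/2$, and by Lemma \ref{lma:wavelength} the inequality $Q\max\eta<3/2$ persists on $\Cc^+$. By Lemmas \ref{lma:barrier}, \ref{lma:w} and \ref{lma:reg}, the closure $\K$ of $\Cc^+$ is compact. So it contains a laminar flow.

The static cylinder does not belong to $\K$. Indeed, the linearisation $\partial_z^2+Q^2$ there is invertible because $QL<\pi$, so all nearby solutions are uniform jets. Hence $\K$ contains a uniform jet with $m>0$.

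Let $\K'$ be the shift of $\K$ by half a period. It contains the same jet and the shifted unduloid, but not $p_0$. The union of $\K\setminus\{p_0\}$, $\K'$ and their images under $\Psi\mapsto-\Psi$ is connected, avoids $p_0$, and contains both local half-curves. So $\Cc_0\setminus\{p_0\}$ is connected.
\end{proof}

\subsection{Thin necks}
For (a) and (c) we scale so that $Q=2$. Then $L=E(e)\in(1,\pi/2)$, and $L\to1$ as $k\to1$. We may assume $m\ge0$, so that $0\le\Psi\le m$. No symmetry or monotonicity of $\eta$ is used in the next lemma, and all implied constants are absolute. By \eqref{eq:bern},
\begin{equation}\label{eq:Q2}
(\sin\theta)_z=C-2+\tfrac12q^2=\frac\Phi{r^2}-1+\tfrac12q^2\ge-2,\qquad\Phi>-r^2.
\end{equation}
In particular, a critical point with $\eta<1/2$ is a strict local minimum.

We use two standard integral estimates, for a function $\zeta$ and a meridional vector field $\bm\xi$ that vanish near the axis. They are either compactly supported in $z$, or periodic, in which case we integrate over one period:
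\begin{align}
\iint_\Omega\zeta^2q^2r\,dr\,dz&\le4m^2\iint_\Omega\frac{|\nabla\zeta|^2}r\,dr\,dz,\label{eq:cacc}\\
\Bigl|\int_{r=\eta}q^2\,\bm\xi\cdot\bm n\,r\,ds\Bigr|&\lesssim\iint_\Omega\Bigl(|\nabla\bm\xi|+\frac{|\xi^r|}r\Bigr)q^2r\,dr\,dz.\label{eq:rell}
\end{align}
The first is Caccioppoli's inequality, obtained by testing $\operatorname{div}(\nabla\Psi/r)=0$ with $\zeta^2(m-\Psi)$. The second follows from Rellich's identity, that is, from the divergence theorem in $\R^3$ for $\frac12q^2\bm\xi-(\bm u\cdot\bm\xi)\bm u$. With cut-offs depending only on $r$ and with $\bm\xi$ parallel to $\bm e_r$, they give, over one period,
\begin{equation}\label{eq:outer}
\iint_{\Omega\cap\{r\ge R\}}q^2r\,dr\,dz\lesssim\frac{m^2}{R^2},\qquad\int_{\{\eta\ge R\}}q^2r\,dz\lesssim\frac{m^2}{R^3}.
\end{equation}

\begin{lemma}\label{lma:neck}
There are $a_*\in(0,\frac1{10})$ and $\delta_*>0$ with the following property. Let $z_0$ be a critical point of $\eta$ with $a=\eta(z_0)\le a_*$, and let $z_1$ be the next critical point to the right. Then
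\[m^2\lesssim a^3,\qquad|\eta(z_1)-1|\lesssim a,\qquad z_1-z_0\ge1+\delta_*a.\]
\end{lemma}
\begin{proof}
Take $z_0=0$ and put $c_1=\eta(z_1)\ge1/2$. On the arc $0\le z\le z_1$ we use $r$ as parameter. There $\Phi'(r)=-q^2r/2$ and $-r^2<\Phi\le a-a^2$.

\emph{Step 1: the flux is small.} Let $P$ be a point of the arc with $r\le3a$. By \eqref{eq:Q2}, the fluid contains the meridional disc of radius $a/2$ tangent at $P$, and everything between this disc and the axis. In the ball of radius $a/2$ centred on the axis below the disc, $\Psi\le2m\varrho/a$, since $\Delta^*\varrho=0$. Apply Harnack's inequality and the quantitative Hopf lemma to $m-\Psi$ at scale $a$. They give $|\nabla\Psi(P)|\gtrsim m/a$, that is, $q(P)\gtrsim m/a^2$. Hence, for an absolute constant $\delta_1>0$,
\begin{equation}\label{eq:hopf}
a\ge\Phi(r)\ge\Phi(3a)+\delta_1\frac{m^2}{a^2}\ge\delta_1\frac{m^2}{a^2}-9a^2\qquad(a\le r\le2a).
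\end{equation}
In particular $m^2\lesssim a^3$.

\emph{Step 2: the neck has length comparable to its radius.} Let $\ell=z(2a)$. We claim that $\ell\ge\delta_2a$ for an absolute $\delta_2>0$, and may assume $\ell\le a/2$. Then $\sin\theta\ge2/\sqrt5$ somewhere on $[0,\ell]$. Using \eqref{eq:cacc} and \eqref{eq:rell} with cut-offs at scale $a$ in both variables and $\bm\xi$ parallel to $\bm e_r$, we get $\int_0^\ell q^2dz\lesssim m^2/a^3$. Integrating \eqref{eq:Q2} gives
\[2/\sqrt5\le\ell/a+O(m^2/a^3),\]
so $m^2\gtrsim a^3$. By \eqref{eq:hopf}, $\cos\theta\gtrsim1$ for $a\le r\le2a$ if $a_*$ is small. The claim follows from $\ell\ge\int_a^{2a}\cos\theta\,dr$.

\emph{Step 3: the crest.} Let $2a<R\le1/2$. Take $\bm\xi=-\zeta_1(r)\zeta_2(z)\bm e_z$ for $z>0$ and $\bm\xi=0$ for $z<0$. Here $\zeta_1$ rises from $0$ to $1$ on $[R/2,R]$, and $\zeta_2$ falls from $1$ to $0$ on $[z_1,z_1+\frac14]$. This field is smooth in the fluid, because $\eta(0)<R/2$. We have $\bm\xi\cdot\bm n=\zeta_1\zeta_2\sin\theta$, and on $[z_1,z_1+\frac14]$, \eqref{eq:Q2} gives $\sin\theta\ge-\frac12$, so that $\sin\theta\ge-\cos\theta$. Therefore \eqref{eq:rell} and \eqref{eq:outer} yield
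\[\Phi(R)-\Phi(c_1)=\tfrac12\int_R^{c_1}q^2r\,dr\lesssim\frac{m^2}{R^3}.\]
Choosing $R=a^{3/5}$, we obtain
\begin{equation}\label{eq:Philow}
\Phi\ge\Phi(c_1)\ge-O(a^{6/5})\quad\text{on the arc.}
\end{equation}
Since $\Phi(c_1)=c_1-c_1^2\le a$ and $c_1\ge1/2$, it follows that $|c_1-1|\lesssim a$.

\emph{Step 4: the length of the arc.} Let $r_1=\mu\sqrt a$ with $\mu^2=\delta_2/4$, and put $z'=z(r_1)$ and $\Phi_+=\max(\Phi(r_1),0)\le a$. For $r_1\le r\le\frac12$ and small $a$ we have $\cos\theta\le r+a/r\le\frac34$, hence $dz\le2(r+a/r)\,dr$. So $\int_{z'}^{z_1}r^{-2}dz\lesssim\log(1/a)$. Integrating \eqref{eq:Q2} from $z'$ to $z_1$ and using \eqref{eq:Philow}, we find
\[z_1-z'\ge\sin\theta(r_1)-O\bigl(a^{6/5}\log(1/a)\bigr).\]
Furthermore,
\[1-\sin\theta(r_1)\le\cos^2\theta(r_1)\le2r_1^2+\frac{2\Phi_+^2}{r_1^2}\le\frac{\delta_2a}2+\frac{2\Phi_+}{\mu^2}.\]
Finally, $\cos\theta\ge\Phi_+/r$ for $r\le r_1$, so $z'\ge\delta_2a+\Phi_+\log(r_1/2a)$. For small $a$ the logarithm exceeds $2/\mu^2$. Adding these inequalities gives $z_1\ge1+\delta_2a/4$ if $a_*$ is small enough.
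\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(a)]
Suppose that solutions $\eta_j$ have critical points $z_j$ with $\eta_j(z_j)\to0$. By Lemma \ref{lma:neck}, $m_j\to0$, and $\eta_j(z_j^1)\to1$ at the next critical point $z_j^1$. By \eqref{eq:outer}, the term $q^2$ in \eqref{eq:Q2} tends to zero in $L^1(dz)$ on $\{\eta_j\ge R\}$, for every $R>0$. Gronwall's inequality for the pair $(\eta,\sin\theta)$ then shows that
\[\eta_j(z_j^1+z)\to\sqrt{1-z^2}\quad\text{in }C^1_{\rm loc}(-1,1).\]
Fix a small $\delta>0$. For large $j$, on either side of $z_j^1$, the profile reaches the radius $\delta$ at distance $\sqrt{1-\delta^2}+o(1)$. It then goes on decreasing up to a critical point, of radius $a'\le\delta$. On this last piece $\Phi\le a'-a'^2$, so
\[\sin^2\theta\ge1-\cos\theta\ge\frac{(r-a')(1-a'-r)}r\ge\frac{r-a'}{2r},\]
and its length in $z$ is $O(\delta)$. On the left, the critical point in question is $z_j$. Letting $\delta\to0$, we find that $z_j^1-z_j\to1$, and that there are critical points $z_j'$ with $z_j'-z_j\to2$ and $\eta_j(z_j')\to0$.

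Repeat the argument at $z_j'$. Since $2<2L<4$, it gives
\[\eta_j(z_j+2L)\to\sqrt{1-(2L-3)^2}>0,\]
which contradicts periodicity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}(c)]
Let $\mathcal T$ be the set of solutions with $\eta(L)\le a_*$. By evenness, $L$ and $2L$ are critical points, so Lemma \ref{lma:neck} gives $\eta(L)\le(L-1)/\delta_*$ on $\mathcal T$. Choose $k$ so close to $1$ that $L-1<\delta_*a_*$ and $p_0\in\mathcal T$. Then $\mathcal T$ is open and closed in the solution set, and so $\Cc_0\subset\mathcal T$. Laminar flows have radius at least $1/2$ and are thus excluded.

Every unduloid with $Q=2$ has half-period greater than $1$, while $L<2$. So the static solutions are the cylinder, $p_0$ and the shift of $p_0$, and only $p_0$ lies in $\mathcal T$. Consequently the sign of $m$ disconnects $\Cc_0\setminus\{p_0\}$. By Lemma \ref{lma:gift}, neither component lies in a compact subset of $\{h>0\}$. On $\mathcal T$, the profiles are bounded below by part (a), and $|\Psi|\le|m|\lesssim1$ by Lemma \ref{lma:neck}. If $\|\eta_z\|_\infty$ were bounded on one component, then so would be $\eta$, and Lemma \ref{lma:reg} would give compactness. This is a contradiction.
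\end{proof}

\begin{remark}
By Lemma \ref{lma:barrier}, the steep waves in Theorem \ref{thm:fixed}(c) must have $Q\max\eta$ near or above $2$, which is where the sign of $G$ is no longer guaranteed. We expect the continuum to go on through overhanging waves, but we have not proved this. The number $0.93$ comes from Lemma \ref{lma:wavelength} and is not optimal.
\end{remark}

\end{document}
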